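\documentclass[10pt]{article}
\usepackage{mathpazo}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,latexsym}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newenvironment{proof}{\noindent\textbf{Proof:}}{\hfill$\Box$\medskip}

\title{Short proofs of the game characterizations of\\ limsup functions and Baire class 1 functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Elekes, Flesch, Kiss, Nagy, Po\'or and Predtetchinski identified the real functions on the branches of a tree that are upper limits of labels attached to the nodes. They also characterized these functions, and those of Baire class 1, by games. We give shorter proofs of their characterization and determinacy theorems, in full generality. One explicit formula provides the labels, and one elementary lemma on closed covers provides the winning strategies of Player I in both games.
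\end{abstract}

\tableofcontents\medskip

\section{Introduction}
Fix a countable set $A$ and a non-empty pruned tree $T$ on $A$, and write $X$ for the space of infinite branches of $T$. Following Elekes, Flesch, Kiss, Nagy, Po\'or and Predtetchinski \cite{EFKNPP}, call $f:X\to\mathbb{R}$ a \textit{limsup function} if some labelling $u:T\to\mathbb{R}$ satisfies
\begin{equation}\label{eqn.limsup}
f(x)=\limsup_{t\to\infty}u(x_0,\dots,x_t)\qquad\text{for all }x\in X.
\end{equation}

Such functions serve as payoffs in gambling problems and in dynamic games, so it is useful to recognize them without exhibiting $u$. The basic theorem of \cite{EFKNPP} says that $f$ is a limsup function exactly when all of its sets $\{x: f(x)\ge r\}$ are $G_\delta$. We obtain the hard direction from a single formula, which is verified in a few lines (Lemma \ref{lem.label}). The proof in \cite{EFKNPP} first invokes the classical representation of $f$ as a decreasing limit of lower semicontinuous functions. It then rounds these functions to dyadic grids, attaches a sequence of sets of reals to each node, and treats two cases for each inequality in \eqref{eqn.limsup}. None of these steps is needed here.

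Two games are associated with $f$ in \cite{EFKNPP}. In $\Gamma(f)$ the players alternate as shown:
\begin{center}
\begin{tabular}{cccccc}
I & $x_0$ & & $x_1$ & & $\cdots$\\
II & & $v_0$ & & $v_1$ & $\cdots$
\end{tabular}
\end{center}
Player I builds a branch $x\in X$, one coordinate at a time, and Player II replies with real numbers. The run is a win for Player II if $\limsup v_t=f(x)$, and for Player I otherwise. In $\Gamma'(f)$ each reply consists of two real numbers:
\begin{center}
\begin{tabular}{cccccc}
I & $x_0$ & & $x_1$ & & $\cdots$\\
II & & $(v_0,w_0)$ & & $(v_1,w_1)$ & $\cdots$
\end{tabular}
\end{center}
To win this game, Player II needs both $\limsup v_t$ and $\liminf w_t$ to equal $f(x)$.

We reprove the following results of \cite{EFKNPP}. Player II can win $\Gamma(f)$ exactly for the limsup functions. The game $\Gamma(f)$ is determined for semi-Borel $f$. A condition on Cantor subsets of $X$ suffices for Player I to win it, and under either of two hypotheses on $f$ this condition is also necessary. Finally, for every $f$, Player II can win $\Gamma'(f)$ if $f$ is of Baire class 1, and Player I can win it otherwise. The original proofs quote Hurewicz's theorem, the Kechris--Louveau--Woodin theorem, and Baire's theorem on points of continuity. We quote none of the three, and use the short Lemma \ref{lem.kernel} instead. We do not revisit the counterexamples of \cite{EFKNPP}.

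Several of our tools have earlier sources. The stages singled out in Lemma \ref{lem.label} are the non-deficiency stages of Dekker \cite{Dekker}, and cutting off a list at its least changed entry is the ``hat trick'' of computability theory (see Soare \cite{Soare}). Zheng and Weihrauch \cite{ZW} study the analogous passage from $\inf\sup$ to $\limsup$ for individual real numbers in the arithmetical hierarchy. Lemma \ref{lem.kernel} is the usual kernel argument for $\sigma$-ideals generated by closed sets; compare Solecki \cite{Solecki}. Lemma \ref{lem.chase} amounts to a proof of the Kechris--Louveau--Woodin theorem \cite{KLW} carried out inside $\Gamma(f)$, and it extracts a Cantor set from a strategy as in Kechris \cite[Section 21.F]{Kechris}.

Strategies in which Player I approaches a point until Player II's replies force a change of target appear in Carroy \cite{Carroy}, Kiss \cite{Kiss} and \cite{EFKNPP}. Kiss's game for Baire class 1 was simplified and extended by Balcerzak, Natkaniec and Szuca \cite{BNS} and by Notaro \cite{Notaro}. The closest precedent for our last section is Iovino \cite[Proposition 2.2(b)]{Iovino}, where Player I wins Kiss's game by alternating between two dense sets. Those sets are obtained there from Baire's theorem and a category argument, both of which we avoid.

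Section \ref{secn.top} proves the characterization of limsup functions. Section \ref{secn.limsup} treats $\Gamma(f)$, and Section \ref{secn.baire} treats $\Gamma'(f)$. The last section uses nothing from Section \ref{secn.limsup} except the definition of smallness and Lemma \ref{lem.kernel}. Numbered results of \cite{EFKNPP} are cited from the arXiv version.

\section{Characterizing limsup functions}\label{secn.top}
The \textit{cylinder} $O(s)$ of a node $s\in T$ consists of the branches extending $s$. The cylinders are clopen and form a base for the topology of $X$. We abbreviate $\{x\in X:f(x)\ge r\}$ to $\{f\ge r\}$, and similarly for other relations.

\begin{thm}[{\cite[Theorem 2.1]{EFKNPP}}]\label{thm.char}
For $f:X\to\mathbb{R}$, each of the following statements implies all the others.
\begin{enumerate}[label={\rm[C\arabic*]}]
\item\label{C1} $f$ is a limsup function.
\item\label{C2} $f$ is the pointwise limit of a sequence of lower semicontinuous functions.
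\item\label{C3} $f$ is the pointwise limit of a non-increasing sequence of lower semicontinuous functions.
\item\label{C4} The subgraph $\{(x,r):f(x)\ge r\}$ is $G_\delta$ in $X\times\mathbb{R}$.
\item\label{C5} $\{f\ge r\}$ is $G_\delta$ in $X$ for every real $r$.
\end{enumerate}
\end{thm}

The substance of the theorem lies in the next lemma.

\begin{lemma}\label{lem.label}
Let $F_0,F_1,\dots$ be closed subsets of $X$, let $q_0,q_1,\dots$ be real numbers, and suppose that $f:X\to\mathbb{R}$ is given by $f(x)=\inf\{q_n:x\in F_n\}$. Then \eqref{eqn.limsup} holds for some $u:T\to\{q_0,q_1,\dots\}$.
\end{lemma}

\begin{proof}
Along a branch $x$, say that the index $n$ is \textit{discarded at stage $t$} if $t$ is least with $O(x_0,\dots,x_t)\cap F_n=\emptyset$. As $F_n$ is closed, $x\in F_n$ if and only if $n$ is never discarded. Let $k_t$ be the least number among $t$ and the indices discarded at stage $t$, and put
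\begin{equation}\label{eqn.u}
u(x_0,\dots,x_t)=\min\{q_n:\ n<k_t\text{ and }O(x_0,\dots,x_t)\cap F_n\ne\emptyset\}.
\end{equation}
This depends only on $x_0,\dots,x_t$. At the root, and wherever the set in \eqref{eqn.u} is empty, let $u$ equal $q_0$. Each index is discarded at most once, so $k_t\to\infty$.

If $x\in F_n$, then $q_n$ belongs to the set in \eqref{eqn.u} for all large $t$. Hence this set is eventually non-empty, and $\limsup u(x_0,\dots,x_t)\le f(x)$.

Since $k_t\to\infty$, there are infinitely many $t$ such that $k_t\le k_{t'}$ for all $t'\ge t$. After such a stage no index below $k_t$ is discarded. Thus every $n$ occurring in \eqref{eqn.u} at that stage has $x\in F_n$, and so $q_n\ge f(x)$. Hence $u(x_0,\dots,x_t)\ge f(x)$ infinitely often.
\end{proof}

\noindent\textsc{Proof that \ref{C5} implies \ref{C1}:} For each rational $q$, write $\{f<q\}$ as a union of countably many closed sets $F$. List all the resulting pairs $(F,q)$ as $(F_n,q_n)$, $n\in\mathbb{N}$. Then $\inf\{q_n:x\in F_n\}=\inf\{q\in\mathbb{Q}:f(x)<q\}=f(x)$, and Lemma \ref{lem.label} applies. \hfill$\Box$\medskip

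\noindent\textsc{Proof of the remaining implications:} These are routine. Under \ref{C1}, the functions $g_n(x)=\sup_{t\ge n}u(x_0,\dots,x_t)$ are finite, lower semicontinuous, and decrease to $f$. This gives \ref{C3}, which trivially gives \ref{C2}. If lower semicontinuous functions $g_n$ converge to $f$, then the subgraph of $f$ equals
\[\bigcap_{k\in\mathbb{N}}\ \bigcup_{n\ge k}\{(x,r):g_n(x)>r-2^{-k}\},\]
and the sets in braces are open. So \ref{C2} implies \ref{C4}. Taking sections, \ref{C4} implies \ref{C5}. \hfill$\Box$\medskip

A function is \textit{of Baire class 1} if it is a pointwise limit of continuous functions. The next statement follows from \ref{C5} and Lebesgue's description of this class. For completeness we prove it directly, by a max--min interpolation of the kind familiar from insertion theorems.

\begin{cor}[{\cite[Corollary 2.5]{EFKNPP}}]\label{cor.baire}
The Baire class 1 functions on $X$ are the limsup functions whose negatives are limsup functions too.
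\end{cor}

\begin{proof}
If $f$ is of Baire class 1, then $f$ and $-f$ satisfy \ref{C2}. Conversely, let $u$ and $u'$ be labellings for $f$ and $-f$. Write $v_i=u(x_0,\dots,x_i)$ and $w_i=-u'(x_0,\dots,x_i)$, so that $\limsup v_i=f(x)=\liminf w_i$. The function
\[h_t(x)=\max_{m\le t}\ \min\Big\{\max_{m\le i\le t}v_i,\ \min_{m\le i\le t}w_i\Big\}\]
depends only on $x_0,\dots,x_t$, so it is continuous. Given $x$ and $\epsilon>0$, take $M$ such that $v_i<f(x)+\epsilon$ and $w_i>f(x)-\epsilon$ for all $i\ge M$. For large $t$ there are $j,l\in[M,t]$ with $v_j>f(x)-\epsilon$ and $w_l<f(x)+\epsilon$. Then the term $m=M$ exceeds $f(x)-\epsilon$. Every term is below $f(x)+\epsilon$, by the bound on the $v_i$ if $m\ge M$, and because of $w_l$ if $m<M$. Thus $h_t(x)\to f(x)$.
\end{proof}

\section{The game for limsup functions}\label{secn.limsup}
A strategy of Player II in $\Gamma(f)$ amounts to a labelling $u$ of the non-empty nodes of $T$, and it is winning exactly when \eqref{eqn.limsup} holds. So Theorem \ref{thm.char} settles the case of Player II.

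\begin{cor}\label{cor.II}
Player II has a winning strategy in $\Gamma(f)$ if and only if $f$ satisfies \ref{C1}--\ref{C5}.
\end{cor}

We turn to Player I. Given $Y\subseteq X$, call a subset of $X$ \textit{$Y$-small} if it can be covered by countably many closed sets disjoint from $Y$. Subsets and countable unions of $Y$-small sets are $Y$-small. Note that $\{f<r\}$ is $\{f\ge r\}$-small exactly when $\{f\ge r\}$ is $G_\delta$.

\begin{lemma}\label{lem.kernel}
Let $Z$ be a separable metric space, $\pi:Z\to X$ a continuous map, and $Y\subseteq X$. If $\pi(Z)$ is not $Y$-small, then there is a non-empty closed $K\subseteq Z$ such that $\overline{\pi(V)}$ meets $Y$ for every non-empty relatively open $V\subseteq K$.
\end{lemma}

\begin{proof}
Let $U$ be the union of all open subsets of $Z$ with $Y$-small image. Countably many of them cover $U$, so $\pi(U)$ is $Y$-small and $K=Z\setminus U$ is non-empty. If an open set $W$ meets $K$, then $\pi(W)$ is not $Y$-small, and hence neither is $\pi(W\cap K)$. In particular, the closure of $\pi(W\cap K)$ meets $Y$.
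\end{proof}

A set is \textit{analytic} if it is a continuous image of a complete separable metric space. We use the textbook facts that Borel sets are analytic and that finite intersections and continuous images of analytic sets are analytic \cite[Section 14]{Kechris}. We also use Brouwer's theorem \cite[Theorem 7.4]{Kechris}, by which every non-empty compact subset of $X$ without isolated points is a \textit{Cantor set}, that is, a homeomorphic copy of $2^{\mathbb{N}}$.

If $y\in X$ extends Player I's moves so far, then to \textit{follow} $y$ is to continue by playing $x_t=y_t$.

\begin{lemma}\label{lem.chase}
Suppose that an analytic set $B\subseteq\{f<r\}$ is not $\{f\ge r\}$-small. Then Player I has a strategy in $\Gamma(f)$ all of whose runs satisfy
\begin{equation}\label{eqn.sides}
f(x)\ge r\iff\limsup v_t<r.
\end{equation}
In particular, this strategy is winning. Moreover, there is a Cantor set $C\subseteq X$ in which $C\cap\{f\ge r\}$ is countable and dense.
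\end{lemma}

\begin{proof}
Write $B=\pi(Z)$ with $Z$ complete and separable and $\pi$ continuous. Take $K$ from Lemma \ref{lem.kernel}, with $Y=\{f\ge r\}$. Player I proceeds in phases $k=0,1,\dots$. He enters phase $k$ with a non-empty relatively open $V_k\subseteq K$ such that $\pi(V_k)\subseteq O(s)$, where $s$ lists his moves so far. Initially $V_0=K$.

In phase $k$ he picks $y\in\overline{\pi(V_k)}\subseteq O(s)$ with $f(y)\ge r$, and follows $y$ until one of these moves receives a reply $v_t>r-2^{-k}$. At that moment $O(x_0,\dots,x_t)$ is a neighbourhood of $y$, so the relatively open set $V_k\cap\pi^{-1}(O(x_0,\dots,x_t))$ is non-empty. He chooses a non-empty relatively open $V_{k+1}$ of diameter at most $2^{-k}$ whose closure lies in this set, and starts the next phase.

If phase $k$ lasts forever, then $x=y$ and $\limsup v_t\le r-2^{-k}<r\le f(x)$. If every phase ends, then $\limsup v_t\ge r$. In this case the sets $V_k$ have a common point $z$, by completeness, and $\pi(z)$ lies in every $O(x_0,\dots,x_t)$. So $x=\pi(z)\in B$ and $f(x)<r$. This proves \eqref{eqn.sides}.

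The strategy maps the compact space $\{r-1,r\}^{\mathbb{N}}$ of sequences of replies continuously onto a set $C\subseteq X$. By \eqref{eqn.sides}, the sequences that are eventually $r-1$ go into $\{f\ge r\}$, and all others go into $\{f<r\}$. The first family is countable and both are dense. Hence $C\cap\{f\ge r\}$ is countable, and both it and its complement are dense in $C$. Thus $C$ has no isolated point, and is a Cantor set.
\end{proof}

Call $f$ \textit{semi-Borel} if $\{f<r\}$ is analytic for every $r$. The following theorem contains Theorems 3.3, 3.6 and 3.7 and Corollary 3.8 of \cite{EFKNPP}.

\begin{thm}\label{thm.I}
For any $f:X\to\mathbb{R}$, the following conditions are equivalent, and they imply that Player I has a winning strategy in $\Gamma(f)$.
\begin{enumerate}[label={\rm(\alph*)}]
\item\label{a} For some real $r$ and some Cantor set $C\subseteq X$, the set $C\cap\{f\ge r\}$ is countable and dense in $C$.
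\item\label{b} For some real $r$ and some Cantor set $C\subseteq X$, the set $C\cap\{f\ge r\}$ is meagre and dense in $C$.
\item\label{c} For some real $r$, some analytic subset of $\{f<r\}$ is not $\{f\ge r\}$-small.
\end{enumerate}
They are also necessary for Player I to have a winning strategy if $f$ is semi-Borel, or if the range of $f$ contains no infinite strictly increasing sequence. For semi-Borel $f$, the game $\Gamma(f)$ is determined.
\end{thm}

\noindent\textsc{Proof of equivalence and sufficiency:} Clearly \ref{a} implies \ref{b}. Under \ref{b}, take a dense $G_\delta$ subset $B$ of $C$ inside $\{f<r\}$. A closed set disjoint from $\{f\ge r\}$ has nowhere dense trace on $C$, so by the Baire category theorem $B$ witnesses \ref{c}. Finally, by Lemma \ref{lem.chase}, \ref{c} yields both \ref{a} and a winning strategy for Player I. \hfill$\Box$\medskip

\noindent\textsc{Proof of the claims on semi-Borel functions:} If \ref{c} fails, then each of the analytic sets $\{f<r\}$ is $\{f\ge r\}$-small. This is \ref{C5}, so Player II has a winning strategy. Both necessity and determinacy follow. \hfill$\Box$\medskip

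\noindent\textsc{Proof of necessity under the hypothesis on the range:} As in \cite{EFKNPP}, we construct a limsup function that defeats a given strategy. Lemma \ref{lem.label} shortens the construction and keeps its labels in a prescribed set.

Let $R$ be the closure of the range of $f$. A sequence $r_0<r_1<\cdots$ in $R$ would give a value of $f$ in each interval $(r_{2k},r_{2k+2})$, contrary to the hypothesis. So $R$ is well ordered by $>$, and hence countable. Each $r\in R$ other than a least element has an immediate predecessor $r^-=\max\{p\in R:p<r\}$.

Suppose that \ref{c} fails but Player I has a winning strategy $\sigma$. For $r\in R$, let $P_r$ be the set of branches that $\sigma$ produces against sequences $v\in R^{\mathbb{N}}$ with $\limsup v_t=r$. Giving $R$ the discrete topology, we see that $P_r$ is a continuous image of a Borel set, so it is analytic. Also $f\ne r$ on $P_r$.

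We define $F_\sigma$ sets $H_p\subseteq\{f\le p\}$ for $p\in R$, by recursion from the top. Let $H_{\max R}=X$. If $p=r^-$, consider the Borel function
\[e_r(x)=\inf\{q\in R:q\ge r\text{ and }x\in H_q\},\]
which satisfies $e_r\ge f$. The analytic set $P_r\cap\{e_r=r\}$ lies in $\{f<r\}=\{f\le p\}$. Since \ref{c} fails, it is covered by an $F_\sigma$ set $H_p\subseteq\{f\le p\}$. For all other $p$, let $H_p=\emptyset$.

Put $e(x)=\inf\{p\in R:x\in H_p\}$. Then $e\ge f$, and $e$ takes its values in the closed set $R$. Split each $H_p$ into countably many closed sets and apply Lemma \ref{lem.label} to obtain a labelling $u:T\to R$ for $e$. Played against $\sigma$, it produces a branch $x\in P_r$ with $r=e(x)=e_r(x)$. Now $f(x)<r$, so $r^-$ exists, and $x\in H_{r^-}$ by construction. This gives $e(x)\le r^-<r$, a contradiction. \hfill$\Box$

\section{The game for Baire class 1 functions}\label{secn.baire}
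No definability assumption on $f$ is needed for $\Gamma'(f)$. The reason is that we can apply Lemma \ref{lem.kernel} to an arbitrary subspace of $X$, whose completeness plays no role.

\begin{thm}[{\cite[Corollary 4.1 and Theorem 4.4]{EFKNPP}}]\label{thm.baire}
Let $f:X\to\mathbb{R}$ be arbitrary. If $f$ is of Baire class 1, then Player II has a winning strategy in $\Gamma'(f)$. Otherwise Player I has one. In particular, $\Gamma'(f)$ is determined.
\end{thm}

\begin{proof}
Player II has a winning strategy in $\Gamma'(f)$ exactly when he has one in each of $\Gamma(f)$ and $\Gamma(-f)$, as the numbers $v_t$ and $-w_t$ are his moves in these two games. By Corollaries \ref{cor.II} and \ref{cor.baire}, this happens exactly when $f$ is of Baire class 1.

Otherwise $f$ or $-f$ violates \ref{C5}. The substitution $(v,w)\mapsto(-w,-v)$ turns $\Gamma'(f)$ into $\Gamma'(-f)$, so we may assume that $f$ does. Then some $\{f<r\}$ is not $\{f\ge r\}$-small. This set is the union of the sets $\{f<a\}$ over rational $a<r$, so one of these is not $\{f\ge r\}$-small either. Fix such an $a$, and a number $b$ with $a<b<r$.

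Apply Lemma \ref{lem.kernel} to the inclusion of $Z=\{f<a\}$ in $X$, with $Y=\{f\ge r\}$, and let $C$ be the closure of $K$ in $X$. Suppose that a cylinder $O$ meets $C$. Then it meets $K\subseteq\{f<a\}$, and $\overline{O\cap K}\subseteq O\cap C$ meets $\{f\ge r\}$. So $O$ contains points of $C$ with $f<a$ and points of $C$ with $f>b$. Player I can therefore alternate between the following two phases, each of which lasts at least one move.
\begin{enumerate}[label={\rm(\roman*)}]
\item Follow a point of $C\cap\{f<a\}$ until Player II replies with $w_t<a$.
\item Follow a point of $C\cap\{f>b\}$ until Player II replies with $v_t>b$.
\end{enumerate}
If a phase of type (i) lasts forever, then $f(x)<a\le\liminf w_t$. If a phase of type (ii) lasts forever, then $\limsup v_t\le b<f(x)$. If every phase ends, then $\liminf w_t\le a<b\le\limsup v_t$. Player I wins in all three cases.
\end{proof}

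\begin{rem}\rm
Section \ref{secn.top} and Corollary \ref{cor.II} never use the countability of $A$. They hold, with the same proofs, for pruned trees on arbitrary sets.
\end{rem}

\end{document}
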